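\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\avl}[1]{\left\langle #1 \right\rangle_{\lambda}}

\begin{document}

\title{Exact One-Body Reduction of the Full Correlation Hierarchy\\ in the Symmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the symmetric exclusion process (SEP), the mean density profile that accompanies a current fluctuation was recently found to obey a one-body equation at finite time. Is this a property of the mean alone, or of the whole biased ensemble? We prove that the reduction holds at every order. For an initial step of density, consider any finite set of occupation numbers, on either side of the step, at the initial and final times. Their joint correlation with the integrated current is a universal linear functional of a finite determinant, whose entries come from the Green function of a single random walker. We also show that the mean profile obeys a closed nearest-neighbor equation which contains neither the bias nor the densities. As a consequence, the biased density at one site, known as a function of time, fixes the entire hierarchy. The same formula gives all the correlations between a tracer and its environment at finite time.
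\end{abstract}

\maketitle

\paragraph{Introduction.---}
The symmetric exclusion process (SEP) is the basic lattice model of diffusion in a single file~\cite{Spitzer,Arratia}. For an initial step of density, Derrida and Gerschenfeld obtained the law of the integrated current $Q_t$ at all times~\cite{DG}. Imamura, Mallick, and Sasamoto extended this result to a displaced bond and deduced the law of a tracer~\cite{IMS}.

To learn how the system produces a given current, one studies the occupation numbers $\eta_r\in\{0,1\}$ in the biased ensemble
\begin{equation}
 \avl{O}=\frac{\avg{O\,\ee^{\lambda Q_t}}}{\avg{\ee^{\lambda Q_t}}}\:.
\end{equation}
The profile $w_r=\avl{\eta_r(t)}$ is the first member of an infinite hierarchy of coupled correlation functions. At large scales it satisfies a closed Wiener--Hopf equation~\cite{Poncet,Grabsch22,MMS}, and the biased initial profile is known as well~\cite{MMS,Grabsch24}. B\'enichou and Grabsch recently proved that $w_r$ obeys a closed linear equation on the lattice at any time, and identified it with a persistence problem for one random walker~\cite{BG}.

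Their equation eliminates the higher members of the hierarchy but does not compute them, and Ref.~\cite{BG} leaves these correlations as an open direction. They describe the fluctuations around the mean profile and the memory of the initial configuration. They are also needed to locate a tracer on the lattice. One might expect each order to require a new many-body calculation.

Here we show that one walker suffices for all of them. We give an exact formula for the biased correlation of any number of sites, placed anywhere, at times $0$ and $t$. It determines the joint law of the current, the initial configuration and the final configuration. The closure of Ref.~\cite{BG} is its one-point case.

Our derivation starts, as in Ref.~\cite{BG}, from the stirring process~\cite{Arratia} and the Bethe-ansatz propagator~\cite{TW08}. Formulas of a related type exist for other quantities. Colomo and Pronko wrote correlations of the domain-wall six-vertex model as integrals of determinants of one-point functions~\cite{CP}. St\'ephan deduced from such formulas the amplitudes of the XXZ chain started from a pure domain wall~\cite{Stephan}. At the isotropic point these amplitudes correspond to the value $\omega=-1$ below, with no initial site marked. Tracy and Widom expressed block probabilities of the asymmetric process as contour integrals of Fredholm determinants~\cite{TWblocks}. What is added here is the arbitrary bias and densities, the simultaneous treatment of both half-lines and both times, and the reduction of all these cases to one Green function.

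\paragraph{Main result: all correlations from one walker.---}
Particles on $\ZZ$ jump to each empty neighboring site at unit rate. At time $0$ the sites are independent, with density $\rho_-$ for $r\leq0$ and $\rho_+$ for $r>0$. We fix an integer $x\geq0$ and define $Q_t$ as the net number of jumps from site $0$ to site $1$, minus $\sum_{r=1}^{x}\eta_r(t)$. Thus $x=0$ gives the integrated current, and the other values will serve for the tracer. We set
\begin{equation}
 A_\pm=1+\rho_\pm(\ee^{\mp\lambda}-1)\:,\qquad \omega=A_+A_--1\:.
\end{equation}
The result involves a choice of observables, a walker and a linear functional.

\emph{Observables.} Let $\alpha_-(\eta)=\rho_-^{\eta}(1-\rho_-)^{1-\eta}$ and $\alpha_+(\eta)=(\ee^{-\lambda}\rho_+)^{\eta}(1-\rho_+)^{1-\eta}$. In place of the final and initial occupation numbers we use
\begin{equation}
 \xi_r=\begin{cases}A_+\ee^{\lambda\eta_r(t)}, & r\leq x,\\ \big(A_+\ee^{\lambda\eta_r(t)}\big)^{-1}, & r>x,\end{cases}
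 \qquad
 \xi^0_r=\begin{cases}A_+\,\alpha_-(\eta_r(0))/\alpha_+(\eta_r(0)), & r>0,\\ A_+^{-1}\,\alpha_+(\eta_r(0))/\alpha_-(\eta_r(0)), & r\leq0.\end{cases}
 \label{eq:xi}
\end{equation}
Whenever $\xi^0$ is used we assume $0<\rho_\pm<1$. Each variable is an affine function of one occupation number, and is not constant if $\omega\neq0$. Their products therefore generate all correlation functions, the excluded parameter values following by continuity. A general product is
\begin{equation}
 \Xi=\prod_{a=1}^{p}\xi_{x+1-n_a}\prod_{b=1}^{q}\xi_{x+m_b}
 \prod_{a=1}^{p'}\xi^0_{n'_a}\prod_{b=1}^{q'}\xi^0_{1-m'_b}\:,
 \label{eq:Xi}
\end{equation}
where $\bm n,\bm m,\bm n',\bm m'$ are strictly increasing lists of positive integers, possibly empty. We call the corresponding sites marked.

\emph{Walker.} The walker lives on $\mathbb R_+$ and jumps from $s'$ to $s$ with probability density
\begin{equation}
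 K(s,s')=\ee^{-s-s'}\,(s/s')^{x/2}\,\mathrm I_x\big(2\sqrt{ss'}\big)\:,
 \label{eq:K}
\end{equation}
where $\mathrm I_x$ is the modified Bessel function. It is the squared modulus of a Gaussian random walk in $\mathbb C^{x+1}$. The physical time $t$ sets the position of an absorbing wall. The Green function $R$ solves
\begin{equation}
 R(T,T')+\omega\int_0^tK(T,s)R(s,T')\,\dd s=\omega K(T,T')\:,
 \label{eq:R}
\end{equation}
and we write $D_t=\det(1+\omega K)_{L^2[0,t]}$. For $l\geq0$ we introduce the moments
\begin{equation}
 P_l(T)=\frac{(t-T)^l}{l!}-\int_0^t\frac{(t-s)^l}{l!}R(s,T)\,\dd s\:,
 \qquad
 \bar P_l(T)=\frac{(T-t)^l}{l!}+\int_t^\infty\frac{(s-t)^l}{l!}R(T,s)\,\dd s\:.
 \label{eq:P}
\end{equation}
Only derivatives at the wall are needed. We collect them in $\hat F(u)=\sum_{i\geq0}u^iF^{(i)}(t)$, and define $\hat R(u,v)$ by the same rule in each argument.

Attach a variable $u_a,v_b,u'_a,v'_b$ to each of the integers $n_a,m_b,n'_a,m'_b$. Form the lists $U=(\bm u,\bm u')$ and $V=(\bm v,\bm v')$, of lengths $|U|$ and $|V|$. The matrix $M_\omega$ has entries
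\begin{equation}
 (M_\omega)_{ab}=\frac{1}{U_a+V_b}+\hat R(U_a,V_b)\:.
 \label{eq:M}
\end{equation}
If $|U|>|V|$, it is made square by appending the columns $\hat{\bar P}_l(U_a)$, $0\leq l<|U|-|V|$. If $|V|>|U|$, we append the rows $\hat P_l(V_b)$, $0\leq l<|V|-|U|$. At $\omega=0$ it reduces to a Cauchy--Vandermonde matrix $M_0$.

\emph{Functional.} With $f(z)=1+1/z$, let
\begin{equation}
 \LL_{\bm n,\bm m}F=\oint\prod_{a}\frac{f(u_a)^{n_a-1}\,\dd u_a}{2\I\pi\,u_a}
 \prod_{b}\frac{f(v_b)^{m_b-1}\,\dd v_b}{2\I\pi\,v_b}\;
 \frac{\prod_{a,b}f(u_a+v_b)}{\prod_{a<a'}f(u_{a'}-u_a)\prod_{b<b'}f(v_{b'}-v_b)}\;F(\bm u,\bm v)\:,
 \label{eq:L}
\end{equation}
on circles centered at the origin with $|u_a|<|v_b|<1/4$. This is a finite combination, with integer coefficients, of Taylor coefficients of $F$ at the origin. It does not depend on $t$, $\lambda$ or $\rho_\pm$.

Our main result is that, for all $t\geq0$, all real $\lambda$ and any marked sites,
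\begin{equation}
 \boxed{\;\avl{\Xi}=\LL_{\bm n,\bm m}\,\LL_{\bm n',\bm m'}\;\frac{\det M_\omega}{\det M_0}\;}
 \label{eq:Main}
\end{equation}
where the second functional acts on the primed variables. The ratio of determinants is analytic for $|U_a|,|V_b|<1/4$. The normalization is $\avg{\ee^{\lambda Q_t}}=A_+^xD_t$, as in Refs.~\cite{DG,IMS}.

Equation~\eqref{eq:Main} is a Wick theorem followed by a fixed linear map. The size of the determinant is at most the number of marked sites. The single equation~\eqref{eq:R} serves for all orders.

\paragraph{Recovering the one-point closure.---}
For one site, Eq.~\eqref{eq:L} maps $\hat F$ to $(1+\partial_T)^{m-1}F$ at $T=t$. Hence
\begin{equation}
 W_m\equiv\avl{\xi_{x+m}}=(1+\partial_T)^{m-1}P_0(T)\big|_{T=t}\:,
 \qquad
 P_0(T)=\ee^{t-T}\sum_{m\geq1}\frac{(T-t)^{m-1}}{(m-1)!}\,W_m\:.
 \label{eq:One}
\end{equation}
From Eq.~\eqref{eq:R},
\begin{equation}
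 P_l(T)+\omega\int_0^tK(s,T)P_l(s)\,\dd s=\frac{(t-T)^l}{l!}\:.
 \label{eq:Peq}
\end{equation}
The coefficient of $(-\omega)^j$ in $P_0(T)$ is thus the probability that the walker, started from $T$, stays below the wall for $j$ steps. The other $P_l$ give the moments of its distance to the wall.

Take $x=0$, and write $K_x$ for the kernel~\eqref{eq:K}. We have $\partial_TK_0(s,T)=-\partial_sK_1(s,T)$ and $K_1(0,T)=0$. Differentiating Eq.~\eqref{eq:Peq} and integrating by parts, we find that $\psi=P_0'/P_0(t)$ obeys
\begin{equation}
 \psi(T)+\omega\int_0^tK_1(s,T)\psi(s)\,\dd s=\omega K_1(t,T)\:.
\end{equation}
This is the closed equation of Ref.~\cite{BG} in its Poisson representation. Their normalized gradient is $\nabla W_m/W_1$, where $\nabla W_m=W_{m+1}-W_m$. Since $K_0$ is symmetric and normalized, $\bar P_0=(1+\omega)P_0$. Therefore $\avl{\xi_{1-m}}=(1+\omega)W_m$, which gives their equation for the left half-line.

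\paragraph{Discussion.---}
We now turn to correlations of several sites, for any $x\geq0$.

First, two-point functions give direct access to the Green function. Let $R_{n,m}=(1+\partial_T)^{n-1}(1+\partial_{T'})^{m-1}R(T,T')$ at $T=T'=t$. For $|U|=|V|=1$ the ratio in Eq.~\eqref{eq:Main} is $1+(u+v)\hat R(u,v)$, and the residues give
\begin{align}
 \avl{\xi_{x+1-n}\,\xi^0_{1-m}}&=1+\sum_{i=1}^{n-1}R_{i,m}+\sum_{j=1}^{m-1}R_{n,j}\:,
 \label{eq:TwoA}\\
 \avl{\xi_{x+1-n}\,\xi_{x+m}}&=1+\sum_{i=1}^{n-1}R_{i,m}+\sum_{j=1}^{m-1}R_{n,j}+R_{n,m}\:.
 \label{eq:TwoB}
\end{align}
In the second line we used $\LL_{n,m}1=1$, which follows by sending the $v$ contour to infinity. Equation~\eqref{eq:TwoA} couples the initial and final times, and Eq.~\eqref{eq:TwoB} couples the two sides of the bond. Their difference is exactly $R_{n,m}$. As a check, the master equation gives $\partial_t\ln\avg{\ee^{\lambda Q_t}}=\avl{\xi_x\xi_{x+1}}-1$. By Eq.~\eqref{eq:TwoB} this equals $R(t,t)$, which is indeed $\partial_t\ln D_t$.

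Second, on one half-line the $k$-point function is a dressed Slater determinant. Let $W(\bm m)=\avl{\xi_{x+m_1}\cdots\xi_{x+m_k}}$. Here $\det M_0=\prod_{b<b'}(v_b-v_{b'})$, so that
\begin{equation}
 W(\bm m)=\oint\prod_{b=1}^k\frac{f(v_b)^{m_b-1}\,\dd v_b}{2\I\pi\,v_b}\;
 \frac{\det\big[\hat P_{l}(v_b)\big]}{\prod_{b<b'}(v_b-v_{b'}-1)}\:,
\end{equation}
with $0\leq l<k$ and $1\leq b\leq k$ in the determinant. The shift $\tau_b:m_b\mapsto m_b+1$ multiplies the integrand by $f(v_b)$. The operator $2\tau_{b'}-1-\tau_b\tau_{b'}$ thus multiplies it by $(v_b-v_{b'}-1)/(v_bv_{b'})$, and
\begin{equation}
 \prod_{b<b'}\big(2\tau_{b'}-1-\tau_b\tau_{b'}\big)\,W(\bm m)
 =\det\Big[(1+\partial_T)^{m_b-1}\partial_T^{k-1}P_l(T)\big|_{T=t}\Big]\:.
 \label{eq:Slater}
\end{equation}
This holds when $m_{b+1}-m_b\geq k-1$, which keeps all shifted lists strictly increasing. The operator on the left is a lattice version of Gaudin's map between Bethe wave functions and free fermions~\cite{Gaudin}. Although the biased state superposes infinitely many Bethe states, it is mapped to a single determinant.

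\paragraph{A local closed equation.---}
The closure of Ref.~\cite{BG} couples each site to the whole half-line. We show in Appendix C that the profile also satisfies a local equation. For $m\geq1$,
\begin{equation}
 t\left[\ddot W_m-2\nabla\dot W_m-2\frac{\dot W_1}{W_1}\big(\dot W_m-\nabla W_m\big)\right]-x\dot W_m
 =m\nabla W_m-(m-1)\nabla W_{m-1}\:,
 \label{eq:Local}
\end{equation}
where the dot is the derivative with respect to $t$ at fixed $\lambda$. It involves only the site $m$, its two neighbors and the contact value $W_1>0$. Neither $\lambda$ nor $\rho_\pm$ appears. St\'ephan found an equation of a similar type for the one-particle domain-wall amplitude, with a coefficient given by the return amplitude~\cite{Stephan}.

To first order in $\omega$, Eq.~\eqref{eq:Local} reduces to the recurrence relation of the Bessel functions. At $x=0$, any smooth scaling form $W_m=\Phi(m/\sqrt t)$ satisfies it at leading order in $t$, so it carries information that the diffusive limit does not retain.

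Given $W_1,\dots,W_m$, Eq.~\eqref{eq:Local} is a linear first-order equation for $W_{m+1}$. Its homogeneous solution $W_1t^{-m/2}$ is unbounded as $t\to0$, so $W_{m+1}$ is the unique solution that stays bounded there. The function $W_1$ thus determines the profile. In turn, the profile determines the Green function. Writing $P^{[s]}$ for the function $P_0$ of Eq.~\eqref{eq:One} at time $s$, Appendix C gives
\begin{equation}
 R(T,T')=\omega K(T,T')-\int_0^t\Big(\frac Ts\Big)^{x}\,
 \frac{\partial_sP^{[s]}(T)\;\partial_sP^{[s]}(T')}{W_1(s)^2}\,\dd s\:.
 \label{eq:Memory}
\end{equation}
Together with Eq.~\eqref{eq:Main}, this expresses every correlation function at time $t$ in terms of $\omega$ and of the biased density at one site at times $s\leq t$.

\paragraph{Exact finite-time environment of a tracer.---}
Condition site $0$ to be initially occupied, and let $X_t$ be the position of that particle. Since the particles keep their order, $X_t=x$ holds if and only if $\eta_x(t)=1$ and $Q_t=0$. For any function $O$ of finitely many occupation numbers at times $0$ and $t$,
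\begin{equation}
 \avg{\delta_{X_t,x}\,O\mid\eta_0(0)=1}
 =\frac1{\rho_-}\int_{-\pi}^{\pi}\frac{\dd\theta}{2\pi}\avg{\eta_0(0)\,\eta_x(t)\,O\,\ee^{\I\theta Q_t}}\:.
 \label{eq:Tracer}
\end{equation}
The integrand is given by Eq.~\eqref{eq:Main}, multiplied by $A_+^xD_t$ and continued analytically to $\lambda=\I\theta$. Negative $x$ follows by reflection about site $0$, which exchanges $\rho_+$ and $\rho_-$. This yields the tracer--bath correlations of all orders on the lattice. The mean profile alone, studied at large scales in Refs.~\cite{Poncet,Grabsch22}, already requires three marked sites, one of them at the initial time.

\paragraph{Derivation of the determinantal formula.---}
The first step reduces $\avl{\Xi}$ to a counting problem. In the stirring process, the labels on each pair of neighboring sites are exchanged at unit rate. If $\pi(i)$ is the position of label $i$ at time $t$, the SEP is realized by $\eta_{\pi(i)}(t)=\eta_i(0)$~\cite{Arratia}. Then
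\begin{equation}
 \ee^{\lambda Q_t}=\prod_{i\in\ZZ}\exp\Big[\lambda\,\eta_i(0)\big(\mathbf 1_{\pi(i)>x}-\mathbf 1_{i>0}\big)\Big]\:,
\end{equation}
with finitely many factors different from $1$. Including its initial probability, label $i$ carries the weight $\alpha_-(\eta_i(0))$ if $i\leq0$ and $\alpha_+(\eta_i(0))$ otherwise. It gains a factor $\ee^{\lambda\eta_i(0)}$ if it ends in $\ZZ_{>x}$.

Up to a factor $A_+^{\pm1}$, each variable~\eqref{eq:xi} gives its site the weight of the opposite half-line. Inserting $\Xi$ therefore replaces $\ZZ_{\leq0}$ and $\ZZ_{>x}$ by
\begin{equation}
 B=\big(\ZZ_{\leq0}\cup\{n'_a\}\big)\setminus\{1-m'_b\}\:,\qquad
 S=\big(\ZZ_{>x}\cup\{x+1-n_a\}\big)\setminus\{x+m_b\}\:,
\end{equation}
and produces an overall factor $A_+^{|U|-|V|}$. We now sum over the initial occupations at fixed $\pi$. Each of the $N$ labels that go from $B$ to $S$ contributes $A_-$. Each of the $N'$ labels that go from $\ZZ\setminus B$ to $\ZZ\setminus S$ contributes $A_+$. All the others contribute $1$.

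Without marks $N'-N=x$, because this holds at time $0$ and is preserved by every exchange. Adding a site to $B$ or $S$ lowers $N'-N$ by one, and removing a site raises it by one. Hence $N'-N=x+|V|-|U|$, and
\begin{equation}
 \avg{\Xi\,\ee^{\lambda Q_t}}=A_+^x\,Z(B,S)\:,\qquad
 Z(B,S)=\EE\big[(1+\omega)^N\big]=\sum_{\nu\geq0}\omega^\nu\,\EE\binom N\nu\:,
 \label{eq:Z}
\end{equation}
where $\EE$ is the average over $\pi$. All these averages converge, since $N$ is bounded by a constant plus the Poisson number of exchanges across one bond.

The second step computes the binomial moments. Any $\nu$ labels, viewed as an unordered set, evolve as a $\nu$-particle SEP. So $\EE\binom N\nu$ is the sum of the propagator $\mathcal P(\bm y|\bm r)$ over the $\nu$-element subsets $\bm r\subset B$ and $\bm y\subset S$. For increasing lists $\bm r$ and $\bm y$, the theorem of Tracy and Widom~\cite{TW08} states that
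\begin{equation}
 \mathcal P(\bm y|\bm r)=\sum_{\sigma\in\mathfrak S_\nu}\mathrm{sgn}(\sigma)\oint\prod_{j=1}^\nu\frac{\dd\zeta_j}{2\I\pi\zeta_j}\,
 \ee^{t(\zeta_j+1/\zeta_j-2)}\zeta_{\sigma(j)}^{y_j-r_{\sigma(j)}}
 \prod_{j<l}\frac{1+\zeta_{\sigma(j)}\zeta_{\sigma(l)}-2\zeta_{\sigma(j)}}{1+\zeta_j\zeta_l-2\zeta_j}\:,
\end{equation}
on small circles around the origin. We set $\zeta_j=1/f(z_j)$ and take $|z_j|=1/4$. Then $1+\zeta_j\zeta_l-2\zeta_j=(z_l-z_j+1)/[(z_j+1)(z_l+1)]$, and
\begin{align}
 \mathcal P(\bm y|\bm r)&=\oint\prod_j\frac{\dd z_j}{2\I\pi}\,\ee^{t/z_j-t/(z_j+1)}\,\frac{\zeta_j^{1-r_j}}{z_j}\;
 \frac{\Psi_{\bm y}(\bm z)}{\prod_{j<l}f(z_l-z_j)}\:,\\
 \Psi_{\bm y}(\bm z)&=\sum_{\sigma\in\mathfrak S_\nu}\prod_{j<l}f(z_{\sigma(l)}-z_{\sigma(j)})\prod_j\frac{\zeta_{\sigma(j)}^{y_j}}{z_{\sigma(j)}}\:.
 \label{eq:Psi}
\end{align}
Cauchy's determinant reads $\det[C(z_j,z_l)]=\prod_{j\neq l}1/f(z_j-z_l)$, with $C(z,z')=1/(z+1-z')$. After extracting this symmetric factor, we average the integrand over permutations of the $z_j$. The remaining factors give $\Psi_{1-\bm r}/\nu!$, where $1-\bm r$ is put in increasing order. The sums over $\bm r$ and $\bm y$ converge geometrically because $|\zeta_j|\leq1/3$. Therefore
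\begin{equation}
 \EE\binom N\nu=\frac1{\nu!}\oint\prod_j\frac{\dd z_j}{2\I\pi}\,\ee^{t/z_j-t/(z_j+1)}\,
 \det[C(z_j,z_l)]\;\Phi_S(\bm z)\,\Phi_{1-B}(\bm z)\:,\qquad
 \Phi_S=\sum_{\bm y\subset S}\Psi_{\bm y}\:.
 \label{eq:Binom}
\end{equation}

The third step is the central one. In Appendix A we prove that
\begin{equation}
 \Phi_S(\bm z)=\LL_{\bm n,\bm m}\prod_{j=1}^{\nu}\zeta_j^{x}\,\frac{\prod_af(z_j-u_a)}{\prod_bf(z_j+v_b)}\:.
 \label{eq:Lemma}
\end{equation}
The same identity holds for $1-B$, with primed variables and with $x$ replaced by $0$. The functional is the same for all $\nu$, and it acts on a product over the particles. We can thus sum over $\nu$ first:
\begin{equation}
 Z(B,S)=\LL_{\bm n,\bm m}\LL_{\bm n',\bm m'}\,\mathcal D(U,V)\:,\qquad
 \mathcal D(U,V)=\sum_{\nu\geq0}\frac{\omega^\nu}{\nu!}\oint\prod_j\dd\mu(z_j)\,H(z_j)\,\det[C(z_j,z_l)]\:,
 \label{eq:Dseries}
\end{equation}
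where
\begin{equation}
 \dd\mu(z)=f(z)^{-x}\,\ee^{t/z-t/(z+1)}\,\frac{\dd z}{2\I\pi}\:,\qquad
 H(z)=\frac{\prod_af(z-U_a)}{\prod_bf(z+V_b)}\:.
\end{equation}
By Hadamard's inequality the series converges locally uniformly for all $\omega\in\mathbb C$ and $|U_a|,|V_b|<1/4$. This justifies the exchange of sum and integrals.

The last step, given in Appendix B, is the identity
\begin{equation}
 \mathcal D(U,V)=D_t\,\frac{\det M_\omega}{\det M_0}\:.
 \label{eq:Wick}
\end{equation}
Without marks it gives $D_t=\EE[(1+\omega)^N]$, which is positive for $\omega\geq-1$. This range includes all real $\lambda$, so Eq.~\eqref{eq:R} has a unique solution. Equations~\eqref{eq:Z}, \eqref{eq:Dseries} and~\eqref{eq:Wick} then prove Eq.~\eqref{eq:Main}.

The same equations cover deterministic initial conditions. If exactly the sites of $B$ are occupied at time $0$, then $Z(B,S)$ is the generating function of the number of particles in $S$ at time $t$. For $x=0$, $|U|=|V|$ and $\omega=-1$, it is the probability to go from $B$ to $\ZZ\setminus S$. We thus obtain the propagator between any two configurations that differ from the pure step by moving finitely many particles.

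\paragraph{Conclusion.---}
The one-body reduction of the SEP extends from the mean profile to the whole biased ensemble. All correlations at the initial and final times follow from the Green function of one walker below an absorbing wall, through a finite determinant and a universal linear map. The mean profile obeys a local equation, and its value at the contact site encodes all the higher orders.

Two questions remain open. The formula does not cover occupation numbers at times strictly between $0$ and $t$. In addition, the number of terms in the functional grows with the distance of the marked sites from the bond, so the diffusive limit of the connected correlations requires a separate asymptotic analysis.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\vspace{12pt}
\noindent\hrulefill \hspace{24pt} {\bf End Matter} \hspace{24pt} \hrulefill
\vspace{12pt}

\textit{Appendix A: Summing the Bethe wave function.---}
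We prove Eq.~\eqref{eq:Lemma}. The integrals involved are a rational analog of the vertex operators for Hall--Littlewood functions~\cite{Jing}, but the proof uses only residues. For any integer $c$, write $S=(\ZZ_{>c}\cup\{c+1-n_a\})\setminus\{c+m_b\}$, which defines lists $\bm n,\bm m$ depending on $c$, and set
\begin{equation}
 \Theta_c=\LL_{\bm n,\bm m}\prod_{j=1}^\nu\zeta_j^{c}\,\frac{\prod_af(z_j-u_a)}{\prod_bf(z_j+v_b)}\:.
\end{equation}
We show that $\Theta_c=\Phi_S$ when $\bm m$ is empty, and then that $\Theta_c$ does not depend on $c$. Since $\bm m$ is empty for large $c$, this suffices. We take the $z_j$ distinct. We also give the $u_a$ circles distinct radii, which is allowed because the integrand has no pole at $u_a=u_{a'}$.

\emph{A vanishing residue.} The following observation is used twice. Suppose that a residue is taken at $u_a=u_e-1$, with $e<a$. The factor $f(u_a)^{n_a-1}$ becomes $[u_e/(u_e-1)]^{n_a-1}$. Its zero at $u_e=0$ has order $n_a-1\geq n_e$, and so removes the pole of $f(u_e)^{n_e-1}/u_e$. In both uses, the only other singularities created inside the $u_e$ circle are simple poles at $u_e=u_{e'}$, with $e'\neq a,e$. They are removed by the zeros of the factors $1/f(\pm(u_e-u_{e'}))$ in Eq.~\eqref{eq:L}. The integrand is then analytic in $u_e$ inside its circle, and the residue contributes zero.

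\emph{Empty $\bm m$.} If $r$ lies to the left of all the sites of a set $S'$, separating the subsets that contain $r$ in Eq.~\eqref{eq:Psi} gives
\begin{equation}
 \Phi_{S'\cup\{r\}}(\bm z)=\Phi_{S'}(\bm z)+\sum_{i=1}^\nu\frac{\zeta_i^r}{z_i}\prod_{j\neq i}f(z_j-z_i)\;\Phi_{S'}(\bm z\setminus z_i)\:.
 \label{eq:Rec}
\end{equation}
For a half-line, translation gives $\Phi_{\ZZ_{>c}}=\varphi_\nu(\bm z)\prod_j\zeta_j^c$, with $\varphi_0=1$. Assume $\varphi_{\nu-1}=1$. Equation~\eqref{eq:Rec} with $S'=\ZZ_{>0}$ and $r=0$ reads
\begin{equation}
 \varphi_\nu\Big[\prod_jf(z_j)-1\Big]=\sum_i\frac1{z_i}\prod_{j\neq i}f(z_j-z_i)\:.
\end{equation}
The right side equals the bracket, by the partial fraction expansion of $\prod_jf(z_j-u)$ evaluated at $u=0$. The bracket is nonzero because $|f(z_j)|\geq3$. So $\varphi_\nu=1$, which proves the claim for $p=0$.

We proceed by induction on $p$. Let $r=c+1-n_p$ and $S'=S\setminus\{r\}$. The factors of the integrand that contain $u_p$ are
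\begin{equation}
 \frac{f(u_p)^{n_p-1}}{u_p}\;\frac{\prod_jf(z_j-u_p)}{\prod_{e<p}f(u_p-u_e)}\:.
\end{equation}
We expand the $u_p$ contour to infinity. There the function behaves as $1/u_p$, which yields $\Phi_{S'}(\bm z)$. At the pole $u_p=z_i$, the denominator cancels the factor $\prod_{e<p}f(z_i-u_e)$ in the rest of the integrand. This pole therefore yields the $i$th term of the sum in Eq.~\eqref{eq:Rec}. The only other poles are at $u_p=u_e-1$. There $1/f(u_p-u_{e'})=(u_e-u_{e'}-1)/(u_e-u_{e'})$, while $f(z_j-u_e+1)$ is regular, so these residues vanish by the observation above. Hence $\Theta_c=\Phi_S$.

\emph{Independence of $c$.} Suppose first that $c+1\in S$. In $\Theta_{c+1}$ we then have $n_1=1$. The only pole inside the $u_1$ circle is the simple pole at $0$. Its residue multiplies the integrand by
\begin{equation}
 \prod_{a>1}f(u_a)^{-1}\prod_bf(v_b)\prod_j\zeta_j^{-1}\:.
\end{equation}
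This lowers the other $n_a$ by one, raises each $m_b$ by one and lowers the exponent of $\zeta_j$ by one. The result is $\Theta_c$.

Suppose now that $c+1\notin S$. In $\Theta_c$ we then have $m_1=1$, and the factors that contain $v_1$ are
\begin{equation}
 \frac1{v_1}\;\frac{\prod_af(u_a+v_1)}{\prod_{b>1}f(v_b-v_1)\prod_jf(z_j+v_1)}\:.
\end{equation}
The residue at $v_1=0$ is $\prod_af(u_a)\prod_{b>1}f(v_b)^{-1}\prod_j\zeta_j$, which gives $\Theta_{c+1}$. The other poles inside the circle are at $v_1=-u_a$. In such a residue, all the factors that couple $u_a$ to the $z_j$, to the $v_b$ with $b>1$ and to the $u_e$ with $e>a$ cancel. The remaining dependence on $u_a$ is
\begin{equation}
 -\frac{f(u_a)^{n_a-1}}{u_a^2}\prod_{e<a}\frac{f(u_e-u_a)}{f(u_a-u_e)}
 =-\frac{f(u_a)^{n_a-1}}{u_a^2}\prod_{e<a}\frac{u_e-u_a+1}{u_e-u_a-1}\:.
\end{equation}
This function is $O(u_a^{-2})$ at infinity, and its only poles outside the $u_a$ circle are at $u_a=u_e-1$. These residues vanish by the same observation. Here the factors $f(u_e+v_b)$ are regular inside the $u_e$ circle because $|u_e|<|v_b|$. Thus $\Theta_c=\Theta_{c+1}$ in both cases, which completes the proof.

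\medskip
\textit{Appendix B: Reduction to the walker.---}
We prove Eq.~\eqref{eq:Wick}. Its algebraic part is the Fay identity for Miwa shifts of a tau function~\cite{MJD}, which we derive directly.

Consider the Cauchy matrix with entries $1/(\alpha-\beta)$, whose rows are labeled by $\alpha\in\{U_a\}\cup\{z_j+1\}$ and whose columns are labeled by $\beta\in\{-V_b\}\cup\{z_j\}$. Make it square by appending columns $\alpha^l$ or rows $\beta^l$, as for $M_0$. It has the block form below, and its determinant factorizes:
\begin{equation}
 \det\begin{pmatrix}M_0&\mathsf b(z_l)\\ \mathsf c(z_j)&C(z_j,z_l)\end{pmatrix}
 =\det M_0\;\det[C(z_j,z_l)]\,\prod_jH(z_j)\:.
 \label{eq:Cauchy}
\end{equation}
The components of $\mathsf b(z)$ are $1/(U_a-z)$ or $z^l$, and those of $\mathsf c(z)$ are $1/(z+1+V_b)$ or $(z+1)^l$. For $|U|=|V|$, Eq.~\eqref{eq:Cauchy} is Cauchy's product formula. The other cases follow by sending some of the $U_a$ or $V_b$ to infinity, which removes their factors from $H$.

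We insert Eq.~\eqref{eq:Cauchy} into Eq.~\eqref{eq:Dseries}. The classical formula for Fredholm minors~\cite{Simon} sums the series of bordered determinants as a Schur complement:
\begin{equation}
 \mathcal D(U,V)\det M_0=\det(1+\omega C)\,\det\big[M_0-\omega\,\mathsf b\,(1+\omega C)^{-1}\mathsf c\big]\:,
 \label{eq:Minor}
\end{equation}
where all operator products are integrals against $\dd\mu$. For small $|\omega|$, the matrix on the right is
\begin{equation}
 M_0+\sum_{\nu\geq1}(-\omega)^\nu\oint\mathsf b(z_1)\,C(z_1,z_2)\cdots C(z_{\nu-1},z_\nu)\,\mathsf c(z_\nu)\prod_j\dd\mu(z_j)\:.
 \label{eq:Chain}
\end{equation}

To evaluate these chains, let $g_s(z)=\ee^{s/z}/z$ and $\bar g_s(z)=\ee^{-s/(z+1)}/(z+1)$. The change of variable $\zeta=1/f(z)$ gives
\begin{equation}
 \oint\frac{\dd z}{2\I\pi}\,f(z)^{-x}g_s(z)\bar g_{s'}(z)
 =\ee^{-s-s'}\oint\frac{\dd\zeta}{2\I\pi\zeta}\,\zeta^x\,\ee^{s/\zeta+s'\zeta}=K(s,s')\:.
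 \label{eq:Kint}
\end{equation}
In each $\dd\mu(z)$, we attach $\ee^{t/z}$ to the factor of the chain on its left and $\ee^{-t/(z+1)}$ to the factor on its right. We then use
\begin{align}
 \ee^{-t/(z+1)}\,C(z,z')\,\ee^{t/z'}&\doteq\int_0^t\bar g_s(z)\,g_s(z')\,\dd s\:,
 \label{eq:Link}\\
 \frac{\ee^{t/z'}}{U-z'}=-\sum_{i\geq0}U^i\partial_s^ig_s(z')\big|_{s=t}\:,
 \qquad
 z'^{\,l}\,\ee^{t/z'}&\doteq\int_0^t\frac{(t-s)^l}{l!}\,g_s(z')\,\dd s\:,
 \label{eq:Left}\\
 \frac{\ee^{-t/(z+1)}}{z+1+V}=\sum_{i\geq0}V^i\partial_s^i\bar g_s(z)\big|_{s=t}\:,
 \qquad
 (z+1)^l\,\ee^{-t/(z+1)}&=\int_t^\infty\frac{(s-t)^l}{l!}\,\bar g_s(z)\,\dd s\:.
 \label{eq:Right}
\end{align}
The symbol $\doteq$ means equality up to a term analytic in $|z'|\leq1/4$. This term is $C(z,z')$ in Eq.~\eqref{eq:Link} and a polynomial in Eq.~\eqref{eq:Left}. It integrates to zero, because for $x\geq0$ all the other factors that contain $z'$ are analytic in the same disk.

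By Eq.~\eqref{eq:Kint}, each contour integral now produces one kernel $K$, and each link produces an integral over $[0,t]$. Since $R=-\sum_{\nu\geq1}(-\omega)^\nu K^\nu$, the matrix~\eqref{eq:Chain} is exactly $M_\omega$. The ends~\eqref{eq:Left} and~\eqref{eq:Right} give the entries $\hat R$, $\hat P_l$ and $\hat{\bar P}_l$. The same computation on closed chains gives $\mathrm{Tr}\,C^\nu=\mathrm{Tr}\,K^\nu$, so that $\det(1+\omega C)=D_t$. This proves Eq.~\eqref{eq:Wick} for small $|\omega|$. Both sides are meromorphic in $\omega$, so it holds whenever $D_t\neq0$.

\medskip
\textit{Appendix C: Local equation and memory formula.---}
Write $P$ for $P_0$. A prime denotes $\partial_T$, and a dot denotes the derivative with respect to the position $t$ of the wall at fixed arguments. Differentiating Eqs.~\eqref{eq:R} and~\eqref{eq:Peq} gives the Bellman--Krein identities~\cite{Bellman}
\begin{equation}
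 \dot R(T,T')=-R(T,t)R(t,T')\:,\qquad \dot P(T)=-W_1\,R(t,T)\:,
 \label{eq:Krein}
\end{equation}
where we used $W_1=P(t)$. The symmetry $K(T,s)=(T/s)^xK(s,T)$ is inherited by $R$. Integrating the first identity from $t=0$, where $R=\omega K$, and using the second one yields Eq.~\eqref{eq:Memory}.

Next let $L=T\partial_T^2+(x+1)\partial_T$. From Eq.~\eqref{eq:Kint}, the kernels $K_x(s,T)$ satisfy
\begin{equation}
 (1+\partial_T)K_x=K_{x+1}\:,\qquad(1+\partial_s)K_x=K_{x-1}\:,\qquad sK_{x-1}-TK_{x+1}=xK_x\:.
\end{equation}
These relations imply $LK(s,T)=[s\partial_s^2+(1-x)\partial_s]K(s,T)$, where the operator in brackets is the formal adjoint of $L$. We apply $L$ to Eq.~\eqref{eq:Peq} with $l=0$ and integrate by parts. The boundary term at $s=0$ vanishes since $xK(0,T)=0$. We obtain
\begin{equation}
 LP(T)+\omega\int_0^tK(s,T)\,LP(s)\,\dd s
 =-t\,W_1\,\omega\,\partial_1K(t,T)+\big[tP'(t)+xW_1\big]\,\omega K(t,T)\:,
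\end{equation}
where $\partial_1$ acts on the first argument. The solution of this linear equation is obtained by replacing $\omega K$ by $R$ on the right side:
\begin{equation}
 LP=-t\,W_1\,\partial_1R(t,T)+\big[tP'(t)+xW_1\big]R(t,T)\:.
\end{equation}
By Eq.~\eqref{eq:Krein}, the function $\chi=R(t,T)=-\dot P/W_1$ satisfies $\dot\chi=\partial_1R(t,T)-R(t,t)\chi$, and $\dot W_1=P'(t)-W_1R(t,t)$. Hence $LP=-tW_1\dot\chi+(t\dot W_1+xW_1)\chi$, that is,
\begin{equation}
 TP''+(x+1)P'=t\Big(\ddot P-2\frac{\dot W_1}{W_1}\dot P\Big)-x\dot P\:.
 \label{eq:PDE}
\end{equation}

To return to the lattice, set $F_m=(1+\partial_T)^{m-1}F|_{T=t}$ for any function $F$ of $T$ and $t$. Then
\begin{equation}
 (F')_m=\nabla F_m\:,\qquad(\dot F)_m=\Big(\frac{\dd}{\dd t}-\nabla\Big)F_m\:,\qquad(TF)_m=tF_m+(m-1)F_{m-1}\:.
\end{equation}
We apply these rules to Eq.~\eqref{eq:PDE} and use Eq.~\eqref{eq:One}. The terms $t\nabla^2W_m$ and $x\nabla W_m$ cancel between the two sides, and what remains is Eq.~\eqref{eq:Local}.

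\end{document}
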